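\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\J}{\mathcal J}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\br}{\operatorname{br}}

\title{Dismantlable Semidistributive Lattices of Large Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dilworth proved that the order dimension of a finite distributive lattice is equal to its breadth. We show that for semidistributive lattices, no bound on the dimension holds even at the smallest nontrivial breadth. There are dismantlable congruence uniform lattices of arbitrarily large dimension in which every element has at most two upper covers and at most two lower covers. Their canonical join graphs are triangle-free and have arbitrarily large chromatic number.

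Segovia proved that the dimension of an extremal semidistributive lattice is the chromatic number of its canonical join graph. We show that nothing of this formula survives as an upper bound when extremality is dropped: there are congruence uniform lattices of arbitrarily large dimension whose canonical join graphs are $4$-colorable.
\end{abstract}
\maketitle

\section{Introduction}

Every lattice that we consider is finite. A semidistributive lattice $L$ carries a graph $\Gamma_L$ on its join-irreducible elements, called the \emph{canonical join graph}, whose cliques correspond to the elements of $L$. The chromatic number of this graph lies between the breadth and the order dimension of $L$:
\begin{equation}\label{eq:chain}
\br(L)\leq\chi(\Gamma_L)\leq\dim(L).
\end{equation}
Here the breadth is also the largest number of lower covers of an element. (Definitions appear in Section~\ref{sec:background}.) The three quantities in \eqref{eq:chain} agree for many of the semidistributive lattices that arise in practice:
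\begin{itemize}
\item all three are equal when $L$ is distributive, by a theorem of Dilworth \cite{Dilworth};
\item all three are equal for the weak orders of types $A$, $B$, and $D$, by work of Reading \cite{Reading};
\item the second and third are equal whenever $L$ is extremal, by a theorem of Segovia \cite{Segovia}, who used this to compute the dimensions of several families related to the Tamari lattice.
\end{itemize}
Equality does not always hold. For instance, Poliakova \cite{Poliakova} recently found simplicial hyperplane arrangements whose posets of regions have dimension larger than their rank. This leaves the question of whether the parameters in \eqref{eq:chain} at least bound one another. We answer it negatively for both inequalities. In the first case, we do so at the smallest possible breadth.

\subsection{Lattices of breadth two}
A lattice of breadth $1$ is a chain, so the first interesting case is breadth $2$. This case includes all planar lattices, which have dimension at most $2$ \cite{BFR}, and more generally all dismantlable lattices. Kelly \cite{Kelly} constructed dismantlable lattices of arbitrarily large dimension. Knauer and Trotter \cite{KT} showed that breadth does not bound dimension for convex geometries, which satisfy one of the two semidistributive laws.

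Imposing both laws is a much stronger requirement. In a semidistributive lattice of breadth $2$, each element has at most two upper covers and at most two lower covers, just as in a planar distributive lattice. Rival and Sands \cite{RS} studied the obstructions to planarity in semidistributive lattices, and it has even been asserted that every dismantlable semidistributive lattice is planar \cite{Planar}. Our main theorem shows that the dimension of these lattices is in fact unbounded.

\begin{theorem}\label{thm:main}
For every integer $k\geq 1$, there is a lattice $L$ with at most $10^{2^k}$ elements such that
\begin{itemize}
\item $L$ is congruence uniform (hence semidistributive) and dismantlable;
\item each element of $L$ has at most two upper covers and at most two lower covers;
\item $\Gamma_L$ is triangle-free, and $\dim(L)\geq\chi(\Gamma_L)\geq k$.
\end{itemize}
\end{theorem}

In Section~\ref{sec:doubling}, we describe what happens to the canonical join graph when a family of intervals is doubled in the sense of Day \cite{Day}: the intersection graph of the family appears as an induced subgraph. Section~\ref{sec:chains} studies the lattices that can be built by doubling only those intervals that are chains. In Section~\ref{sec:hooks}, we find in such a lattice a family of chain intervals whose intersection graph has large chromatic number, even though no two of them share more than one element and no three share any.

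The recursion that forces the chromatic number is due to Burling \cite{Burling}. We use it in the form with \emph{probes} given in \cite{Pawlik}, and we place it in the product of a tree and a line, as in \cite{FJMTW}. Chepoi \cite{Chepoi} used Burling's boxes, together with a lifting operation similar to doubling, to construct a median graph that refutes a conjecture about event structures. The new difficulty here is that breadth $2$ leaves no room for boxes or rectangles. We overcome it with Proposition~\ref{prop:tracks}, which provides an ambient lattice so sparse that the necessary rectangles collapse to chains.

\subsection{Lattices with $4$-colorable canonical join graphs}
Our second theorem concerns the second inequality in \eqref{eq:chain}. It shows that Segovia's formula does not extend to all semidistributive lattices, even approximately.

\begin{theorem}\label{thm:four}
For every integer $c\geq1$, there is a congruence uniform lattice $L$ such that $\chi(\Gamma_L)\leq4$ and $\dim(L)>c$.
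\end{theorem}

We prove this in Section~\ref{sec:boxes} by doubling a family of pairwise disjoint boxes in a three-dimensional grid. The closest earlier result is due to Felsner and Trotter \cite{FT}, who constructed posets whose dimension is exponential in the chromatic number of their graph of critical pairs; we explain the connection in Remark~\ref{rem:FT}.

\subsection{Further directions}
Section~\ref{sec:further} lists some questions that our constructions leave open.

\section{Background}\label{sec:background}

\subsection{Posets and lattices}
We write $x\lessdot y$ when $y$ covers $x$; we then call $x$ a \defn{lower cover} of $y$ and call $y$ an \defn{upper cover} of $x$. Products of posets are ordered componentwise. An element $j$ of a lattice $L$ is \defn{join-irreducible} if it has exactly one lower cover, which is denoted $j_*$. Let $\J_L$ be the set of these elements.

A join $x_1\vee\cdots\vee x_k$ is \defn{irredundant} if omitting any term makes it smaller. The \defn{breadth} $\br(L)$ is the largest number of terms in an irredundant join. If $x=x_1\vee\cdots\vee x_k$ is irredundant, then for each $i$, some lower cover of $x$ lies above all of the terms other than $x_i$, and these $k$ lower covers are distinct. Hence, $\br(L)$ is at most the largest number of lower covers of an element of $L$.

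A lattice $L$ is \defn{dismantlable} if it has sublattices $L_1\subset L_2\subset\cdots\subset L_{|L|}=L$ with $|L_i|=i$. A \defn{crown} consists of elements $x_1,\dots,x_k,y_1,\dots,y_k$, with $k\geq3$, such that $x_i\leq y_\ell$ if and only if $\ell\equiv i$ or $\ell\equiv i+1\pmod k$. These conditions force the $2k$ elements to be distinct and to have no other comparabilities.

\begin{theorem}[\cite{KR}]\label{thm:crown}
A lattice is dismantlable if and only if it contains no crown.
\end{theorem}

\subsection{Semidistributive lattices}
A lattice $L$ is \defn{semidistributive} if $x\vee y=x\vee z$ implies $x\vee y=x\vee(y\wedge z)$, and dually. In such a lattice, for each $j\in\J_L$, the set $\{x\in L:x\geq j_*,\ x\not\geq j\}$ has a largest element, which is denoted $\kappa(j)$ \cite[Chapter~II]{FJN}.

\begin{definition}
The \defn{canonical join graph} $\Gamma_L$ of a semidistributive lattice $L$ has vertex set $\J_L$, with $j$ adjacent to $j'$ when $j\leq\kappa(j')$ and $j'\leq\kappa(j)$.
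\end{definition}

This is the complement of the Galois graph of $L$. There is a bijection from $L$ to the set of cliques of $\Gamma_L$ that sends an element with $r$ lower covers to a clique of size $r$; see \cite{Barnard}, or \cite[Theorems~6.2 and~6.4]{DW} for this formulation. The join of a clique is irredundant because $\kappa(j)$ lies above every member of the clique except $j$. Therefore, the breadth of $L$, the largest number of lower covers of an element, and the clique number of $\Gamma_L$ are all equal. This gives the first inequality in \eqref{eq:chain}.

\subsection{Dimension}
The \defn{dimension} $\dim(P)$ of a poset $P$ is the smallest number of linear extensions whose intersection is $P$. We obtain all of our lower bounds from the standard argument with alternating cycles.

\begin{lemma}\label{lem:dim}
Let $L$ be a semidistributive lattice with $\dim(L)\leq d$. One can color $\J_L$ with $d$ colors so that there do not exist $j_1,\dots,j_r$ of the same color satisfying
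\[j_1\leq\kappa(j_2),\quad j_2\leq\kappa(j_3),\quad\dots,\quad j_r\leq\kappa(j_1).\]
In particular, $\chi(\Gamma_L)\leq\dim(L)$.
\end{lemma}

\begin{proof}
Take $d$ linear extensions whose intersection is $L$. Since $j\not\leq\kappa(j)$, one of them places $\kappa(j)$ strictly before $j$; use it as the color of $j$. If $j_1,\dots,j_r$ were as in the statement, then in their common linear extension we would have $j_1\leq\kappa(j_2)<j_2\leq\cdots<j_r\leq\kappa(j_1)<j_1$. The case $r=2$ says that the coloring is proper on $\Gamma_L$.
\end{proof}

\section{Doubling Families of Intervals}\label{sec:doubling}

\subsection{Doubling}
Let $I$ be an interval of a lattice $A$. Day's \defn{doubling} $A[I]$ is obtained by replacing $I$ with a \defn{lower copy} $I\times\{0\}$ and an \defn{upper copy} $I\times\{1\}$. Writing $\pi\colon A[I]\to A$ for the projection, we have $p\leq q$ in $A[I]$ if and only if $\pi(p)\leq\pi(q)$ and it is not the case that $p$ is in the upper copy while $q$ is in the lower copy. The poset $A[I]$ is a lattice. A lattice is \defn{congruence uniform} if it can be obtained from the one-element lattice by a sequence of such doublings, and congruence uniform lattices are semidistributive; see \cite{Day} and \cite[Chapter~II]{FJN}.

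We will need to double many intervals at once. Let $\I=(I_t)_{t\in T}$ be a finite family of intervals $I_t=[a_t,b_t]$ of $A$. For $x\in A$, put
\[S^-(x)=\{t\in T:a_t\leq x\text{ and }x\not\leq b_t\}\quad\text{and}\quad S^+(x)=\{t\in T:a_t\leq x\}.\]
Both sets are weakly increasing in $x$, and $S^+(x)\setminus S^-(x)=\{t:x\in I_t\}$.

\begin{definition}
Let $A[\I]=\{(x,S):x\in A,\ S^-(x)\subseteq S\subseteq S^+(x)\}$, ordered as a subposet of $A\times 2^T$.
\end{definition}

When $\I$ consists of one interval, this is Day's doubling.

\begin{lemma}\label{lem:successive}
Let $\I'$ be obtained from $\I$ by omitting $I_t$. The pairs $(x,S)\in A[\I']$ with $x\in I_t$ form an interval $\widetilde I_t$, and $A[\I]\cong A[\I'][\widetilde I_t]$. In particular, if $A$ is congruence uniform, then so is $A[\I]$.
\end{lemma}

\begin{proof}
Compute $S^\pm$ with respect to $\I'$. By monotonicity, $(x,S)\geq(a_t,S^-(a_t))$ if and only if $x\geq a_t$, and $(x,S)\leq(b_t,S^+(b_t))$ if and only if $x\leq b_t$. Thus, $\widetilde I_t$ is the interval between these two pairs, and the conditions defining $A[\I'][\widetilde I_t]$ are exactly those defining $A[\I]$.
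\end{proof}

\subsection{Join-irreducible elements}
For $j\in\J_A$ and $t\in T$, consider the elements
\[\widehat j=(j,S^-(j))\quad\text{and}\quad j_t=(a_t,S^-(a_t)\cup\{t\})\]
of $A[\I]$.

\begin{proposition}\label{prop:labels}
Let $A$ be congruence uniform. The join-irreducible elements of $A[\I]$ are the elements $\widehat j$ for $j\in\J_A$ and $j_t$ for $t\in T$, and
\[\kappa(\widehat j)=(\kappa(j),S^+(\kappa(j)))\quad\text{and}\quad\kappa(j_t)=(b_t,S^+(b_t)\setminus\{t\}).\]
Consequently:
\begin{itemize}
\item for distinct $t,t'\in T$, we have $j_t\leq\kappa(j_{t'})$ if and only if $a_t\leq b_{t'}$;
\item the elements $j_t$ induce the intersection graph of $\I$ in $\Gamma_{A[\I]}$;
\item the elements $\widehat j$ induce a copy of $\Gamma_A$ in $\Gamma_{A[\I]}$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $\widehat j\leq(x,S)$ if and only if $j\leq x$, and $j_t\leq(x,S)$ if and only if $t\in S$. It follows that every element of $A[\I]$ is a join of elements on our list, so there are no other join-irreducible elements.

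If $(x,S)<\widehat j$, then $x\leq j_*$. Hence, $(j_*,S^-(j)\cap S^+(j_*))$ is the unique lower cover of $\widehat j$. An element $(x,S)$ that lies above this lower cover but not above $\widehat j$ satisfies $x\geq j_*$ and $x\not\geq j$, so $x\leq\kappa(j)$. The largest such element is $(\kappa(j),S^+(\kappa(j)))$.

If $(x,S)<j_t$, then $t\notin S$. Hence, $(a_t,S^-(a_t))$ is the unique lower cover of $j_t$. An element $(x,S)$ that lies above this lower cover but not above $j_t$ satisfies $x\geq a_t$ and $t\notin S$, so $x\leq b_t$. The largest such element is $(b_t,S^+(b_t)\setminus\{t\})$.

The first and third consequences are now immediate. For the second, note that $a_t\leq b_{t'}$ and $a_{t'}\leq b_t$ both hold if and only if $I_t\cap I_{t'}=[a_t\vee a_{t'},b_t\wedge b_{t'}]$ is nonempty.
\end{proof}

\section{Chain-Doubled Lattices}\label{sec:chains}

\begin{definition}
A \defn{chain interval} is an interval that is totally ordered. A lattice is \defn{chain-doubled} if it can be obtained from the one-element lattice by successively doubling chain intervals.
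\end{definition}

\subsection{Covers and crowns}

\begin{proposition}\label{prop:thin}
A chain-doubled lattice is congruence uniform and dismantlable, and each of its elements has at most two upper covers and at most two lower covers.
\end{proposition}

\begin{proof}
Congruence uniformity holds by definition. For the other properties, we assume that they hold for $A$ and prove them for $A[I]$, where $I$ is a chain interval.

Let $p\in A[I]$. First suppose $p=(x,0)$ is in the lower copy. Any element greater than $p$ either lies above $(x,1)$ or belongs to the lower copy, which is a chain. So $p$ has at most two upper covers. Now suppose $p$ is not in the lower copy. If $q>p$, then $\pi(q)\geq x'$ for some upper cover $x'$ of $\pi(p)$, and $q$ lies above the least element of $\pi^{-1}(x')$ that is greater than $p$. So $p$ has no more upper covers than $\pi(p)$ does. The argument for lower covers is dual. In particular, $\br(A[I])\leq2$.

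Suppose $x_1,\dots,x_k,y_1,\dots,y_k$ is a crown in $A[I]$. We have $k\geq4$, since otherwise $x_1\vee x_2\vee x_3$ would be irredundant. If $\pi(x_i)\leq\pi(y_\ell)$ but $x_i\not\leq y_\ell$, then $x_i$ is in the upper copy and $y_\ell$ is in the lower copy. Both copies are chains, while $\{x_1,\dots,x_k\}$ and $\{y_1,\dots,y_k\}$ are antichains, so this happens for at most one pair $(i,\ell)$. Thus, the bipartite graph recording the relations $\pi(x_i)\leq\pi(y_\ell)$ is a cycle of length $2k\geq8$ with at most one chord. It therefore has an induced cycle of length at least $6$, which is a crown in $A$. This contradicts Theorem~\ref{thm:crown}. Hence, $A[I]$ has no crown and is dismantlable.
\end{proof}

\begin{example}\label{ex:five}
Start with the chain-doubled lattice whose cover relations are $\hat0\lessdot p$, $p\lessdot q$, $p\lessdot r$, $q\lessdot\hat1$, and $r\lessdot\hat1$. Double the chain interval $[\hat0,q]$, and then double the chain interval $[(\hat0,1),r]$. Call the two new join-irreducible elements $s$ and $t$. Figure~\ref{fig:five} shows the result. Its canonical join graph is a $5$-cycle, so it has dimension at least $3$ and is not planar. This already contradicts the assertion in \cite{Planar} mentioned in the introduction.
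\end{example}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.8,v/.style={circle,fill=black,inner sep=1.8pt}]
\node[v] (a) at (0,0) {};
\node[v,label=left:$p$] (p) at (-1,1) {};
\node[v,label=right:$s$] (s) at (1,1) {};
\node[v,label=left:$q$] (q) at (-2,2) {};
\node[v] (e) at (0,2) {};
\node[v,label=right:$t$] (t) at (2,2) {};
\node[v] (f) at (0,3) {};
\node[v,label=right:$r$] (r) at (2,3) {};
\node[v] (g) at (-1,4) {};
\node[v] (h) at (1,4) {};
\node[v] (z) at (0,5) {};
\draw[thick] (a)--(p)--(q)--(g)--(z)--(h)--(r)--(e)--(p);
\draw[thick] (a)--(s)--(e)--(f)--(g);
\draw[thick] (s)--(t)--(f)--(h);
\node[v,label=above:$p$] (P) at (7.5,4) {};
\node[v,label=left:$s$] (S) at (6.07,2.96) {};
\node[v,label=left:$q$] (Q) at (6.62,1.29) {};
\node[v,label=right:$r$] (RR) at (8.38,1.29) {};
\node[v,label=right:$t$] (T) at (8.93,2.96) {};
\draw[thick] (P)--(S)--(Q)--(RR)--(T)--(P);
\end{tikzpicture}
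\caption{\emph{Left:} A chain-doubled lattice that is not planar. \emph{Right:} Its canonical join graph.}
\label{fig:five}
\end{figure}

\subsection{Two constructions}
The first construction lets us double chains that cross one another.

\begin{proposition}\label{prop:cross}
Let $A$ be chain-doubled, and let $\I$ be a family of chain intervals of $A$ such that any two have at most one element in common and no three have an element in common. Then $A[\I]$ is chain-doubled, and $|A[\I]|\leq4|A|$.
\end{proposition}

\begin{proof}
The bound on the size holds because each fiber has at most four elements. By Lemma~\ref{lem:successive} and induction, it remains to show that $\widetilde I_t\subseteq A[\I']$ is a chain. Take $(x,S),(y,S')\in\widetilde I_t$ with $x\leq y$.

If $x=y$, then $S$ and $S'$ are nested because $x$ lies in at most one interval of $\I'$. Suppose $x<y$, and let $u\in S$. Then $a_u\leq x<y$. We cannot have $y\leq b_u$, since this would put both $x$ and $y$ in $I_t\cap I_u$. Therefore, $u\in S^-(y)\subseteq S'$, which shows that $(x,S)\leq(y,S')$.
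\end{proof}

The second construction supplies our ambient lattices. A \defn{word} is a finite string of $0$'s and $1$'s, and $\varnothing$ is the empty word. We write $v\preceq w$ if $v$ is a prefix of $w$, and we write $v\wedge w$ for the longest common prefix of $v$ and $w$.

\begin{proposition}\label{prop:tracks}
Let $w_1,\dots,w_n$ be words of length at most $h$, and let $y_1<\cdots<y_n$ be real numbers. Give the set
\[X=\{(v,y_i):1\leq i\leq n,\ v\preceq w_i\}\]
the product order. Then $X$ is isomorphic to an order ideal of a chain-doubled lattice with at most $3\cdot2^h+n(h+1)$ elements.
\end{proposition}

\begin{proof}
We use repeatedly that the preimage of an order ideal under the projection $\pi$ is an order ideal.

Suppose a chain-doubled lattice has a prefix-closed set of words as an order ideal, and let $v$ be a maximal word in this set. Double $\{v\}$, and then double the resulting two-element interval. This replaces $v$ with a four-element Boolean lattice. Leave its top element out of the ideal, and name the other three elements $v$, $v0$, and $v1$. Starting with the one-element lattice and doing this $2^h-1$ times, we obtain a chain-doubled lattice $D_0$ with fewer than $3\cdot2^h$ elements that has the set $W$ of all words of length at most $h$ as an order ideal.

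We now build chain-doubled lattices $D_1,\dots,D_n$ such that $D_m$ has
\[X_m=\{(v,y_i):1\leq i\leq m,\ v\preceq w_i\}\cup(W\times\{\infty\}),\]
with the product order, as an order ideal. This holds for $m=0$. Given $D_{m-1}$, the set $\{(v,\infty):v\preceq w_m\}$ is a chain interval of $X_{m-1}$ and hence of $D_{m-1}$. Double it to obtain $D_m$. Name the lower copy of $(v,\infty)$ by $(v,y_m)$, and keep the name $(v,\infty)$ for the upper copy. An element outside the doubled interval compares with both copies as it did with the original, so the order on the preimage of $X_{m-1}$ is the product order on $X_m$. Each step adds at most $h+1$ elements, and $X$ is an order ideal of $X_n$.
\end{proof}

\section{Hooks}\label{sec:hooks}

In this section, we prove Theorem~\ref{thm:main}. We first describe the chain intervals that we will double in terms of words and real numbers.

\subsection{Hook configurations}
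A \defn{track} is a pair $(w,y)$ consisting of a word $w$ and a real number $y$, its \defn{height}. A \defn{hook} is a tuple $t=(u_t,w_t,\ell_t,r_t)$, where $u_t\preceq w_t$ are words and $\ell_t<r_t$ are real numbers. The \defn{track of $t$} is $(w_t,r_t)$. One should picture $t$ as a path that stays at the word $u_t$ while rising from height $\ell_t$ to height $r_t$, and then runs from $u_t$ to $w_t$ at height $r_t$.

A hook $t$ \defn{spans} a track $(w,y)$ if $\ell_t<y<r_t$. If in addition $u_t\preceq w$, then the track \defn{crosses} $t$. A hook $t$ \defn{hits} a hook $t'$ if the track of $t$ crosses $t'$ and $u_t\preceq u_{t'}$.

\begin{definition}
A \defn{hook configuration} consists of a finite set of hooks and a finite set of tracks, called \defn{probes}, satisfying the following conditions.
\begin{enumerate}
\item[(H1)] The numbers $\ell_t$, the numbers $r_t$, and the heights of the probes are all distinct.
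\item[(H2)] If a hook $t$ spans $(w,y)$, where $(w,y)$ is a probe or the track of a hook, then $w\wedge w_t\preceq u_t$ and $w\not\preceq w_t$.
\item[(H3)] If $t\neq t'$ and $[\ell_t,r_t]\cap[\ell_{t'},r_{t'}]\neq\emptyset$, then $u_t\neq u_{t'}$.
\end{enumerate}
A coloring of the hooks is \defn{proper} if $t$ and $t'$ have different colors whenever $t$ hits $t'$.
\end{definition}

\begin{lemma}\label{lem:realize}
Consider a hook configuration with $n$ hooks whose words have length at most $h$. There is a chain-doubled lattice $L$ with $|L|\leq4(3\cdot2^h+n(h+1))$ such that the hooks have a proper coloring with $\chi(\Gamma_L)$ colors.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:tracks} to the tracks of the hooks. We obtain a chain-doubled lattice $D$ with the order ideal $X=\{(v,r_s):s\text{ is a hook},\ v\preceq w_s\}$. For each hook $t$, let
\[I_t=\{(v,y)\in X:u_t\preceq v\preceq w_t,\ \ell_t\leq y\leq r_t\}.\]
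Suppose $(v,r_s)\in I_t$ with $s\neq t$. By (H1), the hook $t$ spans the track of $s$. Since $v\preceq w_s\wedge w_t$, condition (H2) forces $v=u_t$. Thus, $I_t$ is the disjoint union of a \emph{stem}, whose elements have the form $(u_t,y)$ with $\ell_t<y<r_t$, and a nonempty \emph{arm}, whose elements have the form $(v,r_t)$ with $u_t\preceq v\preceq w_t$. It follows that $I_t$ is a chain. It is also a convex subset of the order ideal $X$, so it is a chain interval of $D$.

The arms are pairwise disjoint by (H1), and the stems are pairwise disjoint by (H3). Hence, no element lies in three of the intervals. If $r_t<r_{t'}$, then a common element of $I_t$ and $I_{t'}$ must lie in the stem of $t'$ and the arm of $t$, so it equals $(u_{t'},r_t)$. Therefore, Proposition~\ref{prop:cross} applies to $\I=(I_t)$, and $L=D[\I]$ is a chain-doubled lattice of the required size.

Finally, if $t$ hits $t'$, then $(u_{t'},r_t)\in I_t\cap I_{t'}$, so $j_t$ and $j_{t'}$ are adjacent in $\Gamma_L$ by Proposition~\ref{prop:labels}. A proper coloring of $\Gamma_L$ thus restricts to a proper coloring of the hooks.
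\end{proof}

\subsection{Forcing colors}

\begin{proposition}\label{prop:burling}
For each $k\geq0$, there is a hook configuration $\C_k$ such that, in every proper coloring, some probe crosses hooks of at least $k$ different colors. It has at most $3^{2^k-1}$ hooks and at most $3^{2^k-1}$ probes, and all of its words have length at most $2^k-1$.
\end{proposition}

\begin{proof}
Let $\C_0$ have no hooks and the single probe $(\varnothing,0)$. We pass from $\C_k$ to $\C_{k+1}$ in two steps.

\medskip
\noindent\textbf{Step 1.} We build an auxiliary configuration $\C_k'$. Choose $\varepsilon>0$ so that the intervals $[y-2\varepsilon,y+\varepsilon]$, as $y$ ranges over the heights of the probes of $\C_k$, are pairwise disjoint and contain no $\ell_t$ or $r_t$. Replace each hook $(u,w,\ell,r)$ of $\C_k$ with $(0u,0w,\ell,r)$, and call these the \emph{old} hooks. Replace each probe $p=(w,y)$ with one new hook and two probes:
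\[t_p=(\varnothing,0w,y-2\varepsilon,y),\qquad p^-=(1,y-\varepsilon),\qquad p^+=(0w,y+\varepsilon).\]

Condition (H1) is clear. Condition (H3) holds because the new hooks have pairwise disjoint height ranges, and $u_t=\varnothing$ only when $t$ is new. For (H2), the track $p^-$ causes no trouble because every word $w_t$ begins with $0$, and $p^-$ is the only relevant track that $t_p$ spans. An old hook spans $p^+$ or the track of $t_p$ only if the corresponding hook of $\C_k$ spans $p$, so the remaining instances of (H2) are inherited from $\C_k$.

Observe that $p^-$ crosses $t_p$. Moreover, if $p$ crosses a hook of $\C_k$, then $p^+$ crosses the corresponding old hook, and $t_p$ hits that old hook.

\medskip
\noindent\textbf{Step 2.} Take a fresh copy of $\C_k$, which we call \emph{outer}. Around the heights of its probes $p$, choose pairwise disjoint intervals $J_p$ of positive length that contain no $\ell_t$ or $r_t$. For each outer probe $p=(w,y)$, insert an \emph{inner} copy of $\C_k'$ by attaching $w$ to the front of all of its words and sending all of its numbers into $J_p$ by an increasing affine map. The hooks of $\C_{k+1}$ are the outer hooks and all inner hooks. Its probes are the inner probes.

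Condition (H1) is again clear. Different inner copies occupy disjoint ranges of heights, and no inner hook spans the track of an outer hook. So we only need to compare an outer hook $t$ with the inner copy at $p=(w,y)$. If $t$ does not span $p$, then $[\ell_t,r_t]$ is disjoint from $J_p$. If $t$ spans $p$, then $w\not\preceq w_t$ by (H2). For each word $w'$, we then have $ww'\not\preceq w_t$ and $ww'\wedge w_t=w\wedge w_t\preceq u_t$. The first of these also gives $ww'\neq u_t$. This proves (H2) and (H3). Note that each probe of the inner copy at $p$ crosses every outer hook that $p$ crosses.

\medskip
Now fix a proper coloring of $\C_{k+1}$. By induction, some outer probe $p$ crosses outer hooks whose colors form a set $F$ with $|F|\geq k$. Apply the induction hypothesis to the old hooks of the inner copy at $p$. We find a probe $q$ of $\C_k$ such that, in this copy, the old hooks corresponding to the hooks crossed by $q$ have a set $F'$ of colors with $|F'|\geq k$. If $|F\cup F'|\geq k+1$, then $q^+$ crosses hooks of at least $k+1$ colors. Otherwise, $F=F'$. The color of $t_q$ is not in $F'$, so $q^-$ crosses hooks of at least $k+1$ colors.

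If $\C_k$ has at most $s$ hooks and at most $s$ probes, where $s\geq1$, then $\C_{k+1}$ has at most $s+2s^2\leq3s^2$ hooks and at most $2s^2$ probes. If the words in $\C_k$ have length at most $h$, then those in $\C_{k+1}$ have length at most $2h+1$. The stated bounds follow by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:realize} to $\C_k$. The resulting lattice $L$ is chain-doubled, so it has the first two properties by Proposition~\ref{prop:thin}. The clique number of $\Gamma_L$ is the largest number of lower covers of an element, so $\Gamma_L$ is triangle-free. Proposition~\ref{prop:burling} gives $\chi(\Gamma_L)\geq k$, and Lemma~\ref{lem:dim} gives $\dim(L)\geq\chi(\Gamma_L)$. Writing $m=2^k\geq2$, we have
\[|L|\leq4\left(3\cdot2^{m-1}+3^{m-1}m\right)\leq 6\cdot 2^m+\tfrac43\cdot6^m\leq2\cdot 6^m\leq10^m.\qedhere\]
\end{proof}

\begin{remark}
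One can also require the Hasse diagram to have maximum degree $3$, at the cost of at most doubling the size. Indeed, double in turn each singleton $\{x\}$ for which $x$ has four neighbors. The result is chain-doubled and contains the original lattice as a subposet.
\end{remark}

\section{Boxes}\label{sec:boxes}

To prove Theorem~\ref{thm:four}, we will double intervals that are pairwise disjoint. The lower bound on the dimension must then come from the case $r=3$ of Lemma~\ref{lem:dim}.

A \defn{box} is a set $B=\prod_{i=1}^3[a_i(B),b_i(B)]\subseteq\R^3$ with $a_i(B)<b_i(B)$ for all $i$. Let $a(B)$ and $b(B)$ be its least and greatest corners. For distinct boxes $B$ and $B'$, we draw an \defn{arrow} $B\to B'$ if $a(B)\leq b(B')$ coordinatewise. Two boxes intersect if and only if there are arrows between them in both directions. A \defn{directed triangle} is a triple of boxes with $B\to B'\to B''\to B$.

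\begin{theorem}\label{thm:boxes}
For every $c\geq1$, there is a finite family of pairwise disjoint boxes such that every coloring of the family with $c$ colors has a monochromatic directed triangle.
\end{theorem}

We combine Burling's nesting step with a familiar device from the coloring of digraphs (see, for example, \cite{ABV}): use the pigeonhole principle to find a monochromatic arrow, and then complete that arrow to a triangle.

\subsection{Box configurations}
For $p\in\R^3$, let $Q(p)=[p_1,\infty)\times(-\infty,p_2]\times\{p_3\}$.

\begin{definition}
A \defn{box configuration} consists of a finite family of pairwise disjoint boxes and a finite nonempty set of points, called \defn{probes}, such that the probes have distinct third coordinates and $Q(p)$ is disjoint from all of the boxes for each probe $p$. A point $p$ \defn{catches} an arrow $B\to B'$ if
\[p_i<b_i(B)\text{ for }i=1,2,3\qquad\text{and}\qquad a_i(B')<p_i\text{ for }i=2,3.\]
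\end{definition}

These notions are preserved when an increasing affine map is applied to each coordinate. We refer to the image of a configuration under such maps as a \defn{copy}.

Fix $c$. A coloring of a family of boxes with $c$ colors is \defn{good} if it has no monochromatic directed triangle. Given a coloring, a probe \defn{excludes} a color if it catches an arrow both of whose ends have that color. A configuration is \defn{$k$-forcing} if, in every good coloring, some probe excludes at least $k$ colors.

\begin{lemma}\label{lem:newcolor}
Suppose there is a $k$-forcing configuration $\B$. Then there is a configuration $\B'$ such that, for every good coloring of $\B'$ and every set $F$ of exactly $k$ colors, some probe excludes a color outside $F$.
\end{lemma}

\begin{proof}
We may assume that the boxes and probes of $\B$ lie in $(0,1)^3$. Choose $\varepsilon>0$ so small that:
\begin{itemize}
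\item the intervals $[p_3,p_3+3\varepsilon]$, for probes $p$, are pairwise disjoint subsets of $(0,1)$;
\item for each probe $p$, no box meets $[p_1,\infty)\times(-\infty,p_2]\times[p_3,p_3+3\varepsilon]$;
\item $p_3+3\varepsilon<b_3(B)$ whenever a probe $p$ catches an arrow $B\to B'$.
\end{itemize}
For an integer $d\geq1$, translate $\B$ by $(2d,0,0)$, and call the translated boxes and probes \emph{old}. For each probe $p$ of $\B$, add a \emph{new} box and a \emph{new} probe
\[T_p=[2d+p_1,2d+1]\times[-d,p_2]\times[p_3+\varepsilon,p_3+2\varepsilon],\qquad q_p=\left(0,-d+\tfrac12,p_3+3\varepsilon\right).\]
A \emph{block of depth $d$} is the image of this collection under an increasing affine map of the third coordinate. Its \emph{window} is the image of $(0,1)$ under that map. The \emph{range} of a box is its projection to the third coordinate.

To build $\B'$, start with one block of depth $1$. For each new box $T$ in a block of depth $d\leq c$, add a \emph{child} block of depth $d+1$ whose window is the interior of the range of $T$. The boxes and probes of $\B'$ are those of all of the blocks.

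\medskip
\noindent\textbf{$\B'$ is a configuration.} Blocks of equal depth have disjoint windows, and boxes of depth $d$ have first coordinates in $(2d,2d+1]$. The boxes within a block are disjoint by the choice of $\varepsilon$. Hence, all of the boxes are disjoint.

Let $p$ be a probe of depth $d$, old or new. Then $p_3$ is not in the range of any new box of depth $d$. These ranges contain all windows of greater depth. It follows that the probes have distinct third coordinates, and that $Q(p)$ misses the new boxes of depth $d$ and all deeper boxes.

If $p$ is old, then $Q(p)$ misses the boxes of smaller depth because of the first coordinate. It misses the old boxes of depth $d$ because $\B$ is a configuration and the windows of depth $d$ are disjoint. If $p$ is new, then $p_2=-d+\frac12$, so $Q(p)$ misses all old boxes and all new boxes of smaller depth because of the second coordinate.

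\medskip
\noindent\textbf{Two sources of arrows.} First, suppose an old probe $p$ catches an arrow $B\to B'$ between old boxes of its own block. Directly from the definitions and the choice of $\varepsilon$, the corresponding new box $T_p$ satisfies $a(B')\leq b(T_p)$ and $a(T_p)\leq b(B)$. Thus,
\begin{equation}\label{eq:close}
B\to B'\to T_p\to B.
\end{equation}

Second, let $T$ be a new box of depth $d$, and let $T'$ be a new box of depth $d'>d$ in a block descended from $T$. Let $q$ be the new probe that was added together with $T'$. Both $q_3$ and the range of $T'$ lie in the interior of the range of $T$. Moreover,
\[q_1=0<a_1(T)<b_1(T)<b_1(T'),\qquad a_2(T')<q_2<a_2(T)<0<\min\{b_2(T),b_2(T')\},\qquad a_3(T')<q_3.\]
Therefore, $T\to T'$, and $q$ catches this arrow.

\medskip
\noindent\textbf{Coloring.} Fix a good coloring and a set $F$ of $k$ colors, and suppose that no probe excludes a color outside $F$. Since $\B$ is $k$-forcing, each block has an old probe $p$ that catches, for every color in $F$, an arrow of that color between old boxes of the block. By \eqref{eq:close}, the color of $T_p$ is not in $F$. Choose such a box $T_1$ in the block of depth $1$, then such a box $T_2$ in the child block of $T_1$, and continue until $T_{c+1}$. Two of these boxes have the same color. The arrow between them is caught by a new probe, which therefore excludes a color outside $F$. This is a contradiction.
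\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boxes}]
We show by induction that a $k$-forcing configuration exists for each $0\leq k\leq c+1$. A $(c+1)$-forcing configuration has no good coloring, so this proves the theorem. For $k=0$, take no boxes and one probe.

Let $\B$ be $k$-forcing, where $k\leq c$, and let $\B'$ be as in Lemma~\ref{lem:newcolor}. Each set $Q(p)$ has positive distance from the boxes of $\B$, and catching is defined by strict inequalities. So we can choose an open cube $N_p$ around each probe $p$ of $\B$ such that, for every $p'\in N_p$, the set $Q(p')$ misses the boxes of $\B$ and $p'$ catches all arrows that $p$ catches. In particular, $N_p$ itself misses the boxes of $\B$. We can also make the projections of these cubes to the third coordinate pairwise disjoint.

Place a copy of $\B'$ inside each $N_p$. Keep all of the boxes, and keep only the probes of the copies of $\B'$. The result is a configuration. In a good coloring of it, some probe $p$ of $\B$ excludes a set $F$ of at least $k$ colors, and every probe in $N_p$ excludes these colors as well. If $|F|>k$, we are done. If $|F|=k$, then Lemma~\ref{lem:newcolor} provides a probe in $N_p$ that also excludes a color outside $F$. Thus, the configuration is $(k+1)$-forcing.
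\end{proof}

\subsection{From boxes to lattices}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Take a family of boxes as in Theorem~\ref{thm:boxes}. Let $C_i\subseteq\R$ be the chain consisting of all of the numbers $a_i(B)$ and $b_i(B)$, and let $A=C_1\times C_2\times C_3$. This lattice is congruence uniform, since each factor can be lengthened by doubling the interval on which that coordinate is largest. Let $\I$ be the family of intervals $[a(B),b(B)]$ of $A$, and let $L=A[\I]$. By Lemma~\ref{lem:successive}, $L$ is congruence uniform.

A join-irreducible element of $A$ has exactly one nonminimal coordinate. Two such elements that use the same coordinate are comparable, and $j<j'$ implies $j'\not\leq\kappa(j)$. Hence, $\Gamma_A$ is $3$-colorable. The intervals in $\I$ are pairwise disjoint, so by Proposition~\ref{prop:labels}, the remaining vertices $j_B$ of $\Gamma_L$ form an independent set. Therefore, $\chi(\Gamma_L)\leq4$.

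Proposition~\ref{prop:labels} also shows that $j_B\leq\kappa(j_{B'})$ whenever $B\to B'$. If we had $\dim(L)\leq c$, then Lemma~\ref{lem:dim} would give a coloring of the boxes with $c$ colors and no monochromatic directed triangle. Hence, $\dim(L)>c$.
\end{proof}

\begin{remark}\label{rem:FT}
A pair $(x,y)$ of incomparable elements of a poset is \defn{critical} if every element strictly below $x$ is below $y$ and every element strictly above $y$ is above $x$. In the \defn{graph of critical pairs}, $(x,y)$ and $(x',y')$ are adjacent when $x\leq y'$ and $x'\leq y$. Felsner and Trotter \cite{FT} asked whether the dimension of a poset is bounded by a function of the chromatic number of this graph.

Let $(x,y)$ be a critical pair in a semidistributive lattice $L$. Then $x$ is not the join of the elements strictly below it, so $x\in\J_L$. We have $y\leq\kappa(x)$, and strict inequality would force $x\leq\kappa(x)$, so $y=\kappa(x)$. Thus, the graph of critical pairs is an induced subgraph of $\Gamma_L$, and Theorem~\ref{thm:four} rules out such a function even for congruence uniform lattices.
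\end{remark}

\section{Further Directions}\label{sec:further}

\subsection{Growth}
The lattices in Theorem~\ref{thm:main} have dimension at least $\log_2\log_{10}|L|$. We do not know whether this order of growth is best possible.

\begin{question}
How large can the dimension of an $N$-element semidistributive lattice of breadth $2$ be?
\end{question}

\subsection{Small cases of the second inequality}
A poset whose graph of critical pairs is bipartite has dimension at most $2$ \cite{FT}. Together with Theorem~\ref{thm:four}, this leaves one value of $\chi(\Gamma_L)$ undecided.

\begin{question}
Is there a bound on the dimension of semidistributive lattices whose canonical join graphs are $3$-colorable?
\end{question}

The lattices in Theorem~\ref{thm:four} have breadth at most $4$, and their construction relies on all three directions of the grid.

\begin{question}
Does $\dim(L)=\chi(\Gamma_L)$ hold for every semidistributive lattice of breadth $2$?
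\end{question}

\subsection{Sublattices of free lattices}
By a theorem of Nation \cite{Nation}, a finite lattice embeds in a free lattice if and only if it is semidistributive and satisfies Whitman's condition. Our constructions make no attempt to preserve that condition.

\begin{question}
Is the dimension of the finite sublattices of free lattices bounded by an absolute constant?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABV} P.~Aboulker, N.~Bousquet, and R.~de Verclos, \emph{Chordal directed graphs are not $\chi$-bounded}, Electron. J. Combin. \textbf{29} (2022).

\bibitem{BFR} K.~A. Baker, P.~C. Fishburn, and F.~S. Roberts, \emph{Partial orders of dimension 2}, Networks \textbf{2} (1972), 11--28.

\bibitem{Barnard} E.~Barnard, \emph{The canonical join complex}, Electron. J. Combin. \textbf{26} (2019), P1.24.

\bibitem{Burling} J.~P. Burling, \emph{On coloring problems of families of polytopes}, Ph.D. thesis, University of Colorado, 1965.

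\bibitem{Chepoi} V.~Chepoi, \emph{Nice labeling problem for event structures: a counterexample}, SIAM J. Comput. \textbf{41} (2012), 715--727.

\bibitem{Day} A.~Day, \emph{Characterizations of finite lattices that are bounded-homomorphic images or sublattices of free lattices}, Canad. J. Math. \textbf{31} (1979), 69--78.

\bibitem{DW} C.~Defant and N.~Williams, \emph{Semidistrim lattices}, Forum Math. Sigma \textbf{11} (2023), e50.

\bibitem{Dilworth} R.~P. Dilworth, \emph{A decomposition theorem for partially ordered sets}, Ann. of Math. \textbf{51} (1950), 161--166.

\bibitem{FJMTW} S.~Felsner, G.~Joret, P.~Micek, W.~T. Trotter, and V.~Wiechert, \emph{Burling graphs, chromatic number, and orthogonal tree-decompositions}, Electron. J. Combin. \textbf{25} (2018).

\bibitem{FT} S.~Felsner and W.~T. Trotter, \emph{Dimension, graph and hypergraph coloring}, Order \textbf{17} (2000), 167--177.

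\bibitem{Planar} \emph{Finite dismantlable semidistributive lattices are planar}, preprint, arXiv:1501.02617.

\bibitem{FJN} R.~Freese, J.~Je\v{z}ek, and J.~B. Nation, \emph{Free lattices}, Mathematical Surveys and Monographs 42, American Mathematical Society, 1995.

\bibitem{Kelly} D.~Kelly, \emph{On the dimension of partially ordered sets}, Discrete Math. \textbf{35} (1981), 135--156.

\bibitem{KR} D.~Kelly and I.~Rival, \emph{Crowns, fences, and dismantlable lattices}, Canad. J. Math. \textbf{26} (1974), 1257--1271.

\bibitem{KT} K.~Knauer and W.~T. Trotter, \emph{Concepts of dimension for convex geometries}, SIAM J. Discrete Math. \textbf{38} (2024).

\bibitem{Nation} J.~B. Nation, \emph{Finite sublattices of a free lattice}, Trans. Amer. Math. Soc. \textbf{269} (1982), 311--337.

\bibitem{Pawlik} A.~Pawlik, J.~Kozik, T.~Krawczyk, M.~Laso\'n, P.~Micek, W.~T. Trotter, and B.~Walczak, \emph{Triangle-free intersection graphs of line segments with large chromatic number}, J. Combin. Theory Ser. B \textbf{105} (2014), 6--10.

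\bibitem{Poliakova} D.~Poliakova, \emph{Order dimension beyond rank for simplicial hyperplane arrangements}, preprint, arXiv:2608.14092.

\bibitem{Reading} N.~Reading, \emph{The order dimension of the poset of regions in a hyperplane arrangement}, J. Combin. Theory Ser. A \textbf{104} (2003), 265--285.

\bibitem{RS} I.~Rival and B.~Sands, \emph{Planar sublattices of a free lattice. I, II}, Canad. J. Math. \textbf{30} (1978) and \textbf{31} (1979).

\bibitem{Segovia} A.~Segovia, \emph{Extremality in semidistributive lattices}, preprint, arXiv:2511.18540.

\end{thebibliography}

\end{document}
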